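\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{proof}

\newcommand{\loli}{\mathbin{\multimap}}
\newcommand{\sub}{\mathrel{<\!:}}
\newcommand{\ent}{\mathrel{\vartriangleright}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\bit}{\mathit{bit}}
\newcommand{\qbit}{\mathit{qbit}}
\newcommand{\new}{\mathit{new}}
\newcommand{\meas}{\mathit{meas}}
\newcommand{\bang}[1]{{!#1}}
\newcommand{\nb}[2]{{!^{#1}#2}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ite}[3]{\mathit{if}\,#1\,\mathit{then}\,#2\,\mathit{else}\,#3}
\newcommand{\lett}[3]{\mathit{let}\,\pair{#1}{=}#2\,\mathit{in}\,#3}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\st}{\mathsf{s}}
\newcommand{\fin}{\mathsf{t}}
\newenvironment{proofof}[1]{\paragraph{{\it Proof of #1.}}}{\par}

\begin{document}

\title{Type inference for the quantum lambda calculus\\
in matrix multiplication time}
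\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Type inference in matrix multiplication time}
\institute{}
\maketitle

\begin{abstract}
  This paper studies the time needed to infer types in the quantum
  lambda calculus of Selinger and Valiron. Their algorithm decorates an
  intuitionistic derivation, which can be exponentially larger than the
  term. Our main result is an algorithm that runs in time
  $O(n^{\omega+\varepsilon})$ on untyped terms of size $n$, where
  $\omega$ is the exponent of matrix multiplication. We also show that
  typability is P-complete even for simply typable terms, that an
  exponent below $2$ would beat exhaustive search for quantified Boolean
  circuits, and that an exponent below $\omega$ would beat matrix
  multiplication for finding triangles in succinctly given graphs.
\end{abstract}

\section{Introduction}

Our aim is to find out how quickly one can decide whether a higher-order
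quantum program is well-typed. We work with the quantum lambda calculus
of Selinger and Valiron \cite{SV04,SV06}. Its affine type system marks
duplicable data with the modality ``$!$'', and guarantees that no
quantum bit is ever cloned. The modality never appears in terms, so it
falls to the compiler to place it.

Selinger and Valiron proved that this can be done: typability is
decidable. Following Danos, Joinet and Schellinx \cite{DJS95}, they
compute an intuitionistic derivation and look for a decoration of it
with exponentials. They note that the search can be carried out
efficiently by constraint solving. However, this efficiency is relative
to the derivation, whose size can be exponential in that of the term.
Later polynomial algorithms for decoration problems in light and linear
logic \cite{ABT07,BH10} likewise take an explicitly typed term as input.
For purely linear calculi, inference is polynomial in the untyped term
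\cite{Mai04}, but there are no exponentials to place. We know of no
earlier polynomial bound for the full calculus.

A second line of work concerns subtyping constraints. Tiuryn showed that
structural subtype inequalities over a lattice can be solved in
polynomial time \cite{Tiu92}. He also showed that solutions have small
descriptions as alternating graphs, although ordinary sharing does not
suffice \cite{Tiu97}. The usual way to solve such inequalities is to
close them under transitivity and decomposition, and this is an instance
of the ``cubic bottleneck'' of flow analysis \cite{HM97}. In the quantum
lambda calculus there is a further complication: a component of a pair
is duplicable if either its own type or the type of the pair says so.
This gives disjunctive conditions in addition to inequalities.

In this paper, we show that type inference and type checking can be done
in time $O(n^{\omega+\varepsilon})$, where $n$ is the size of the input
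and the term carries no annotations. Here $\omega<2.372$
\cite{ADVXXZ25}, and a recent preprint gives $\omega\leq 9/4$
\cite{OAI26}. The bound is thus below the cubic one that the standard
closure method would give. It rests on two observations. First, the
disjunctive conditions involve only the outermost exponentials of $O(n)$
types, and they can be postponed until the closure is known. Second,
because types are finite, the closure splits into ordinary transitive
closures on disjoint sets, each computed once. Our construction of
solutions by joins follows the lattice method of \cite{Tiu92,Tiu97}.
Computing closures one component at a time is familiar from reachability
in hierarchical state machines \cite{Cha08}.

We also ask whether the exponent can be lowered. For this we use the
known connection between subtyping and pushdown reachability
\cite{RF01}. The latter problem is P-complete \cite{Rep96}, and clique
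detection reduces to its sparse instances \cite{KD23}. Balasubramanian
and Majumdar \cite{BM26} have announced a quadratic lower bound for it on
multitape Turing machines. That announcement prompted our quadratic
bound, and our gadgets may overlap with theirs. We cannot simply quote a
bound for general pushdown systems, because our encoding into finite
types needs the control state to determine the height of the stack.
Since several hypotheses of fine-grained complexity have lately been
refuted \cite{AV26,Fis26}, we state our lower bounds as explicit
reductions from problems about arbitrary circuits.

\section{Algorithmic basics}

Running times refer to a random access machine with words of logarithmic
length. Terms and types are given as syntax trees. We fix
$\varepsilon>0$ and write $\mu=\omega+\varepsilon$, so that $\mu>2$. The
algorithm uses two classical results.
\begin{itemize}
\item The reflexive transitive closure of a relation on $m$ elements can
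  be computed in time $O(m^{\mu})$ \cite{FM71,Mun71}.
\item A \emph{dual Horn clause} is a disjunction of literals of which at
  most one is negative. In linear time, one can decide whether a set of
  such clauses is satisfiable and, if so, find a satisfying assignment
  (\cite{DG84}, with all literals negated).
\end{itemize}

\section{The typed quantum lambda calculus}

We recall what we need from \cite{SV04}. The operational semantics will
play no role.

\subsection{Terms and types}

Terms and types are given by
\[
\begin{array}{rcl}
M,N,P,Q,R &::=& x \mid c \mid PQ \mid \lambda x.P \mid \ite{P}{Q}{R}\\
&& {}\mid \pair{P_1,P_2} \mid \lett{x_1,x_2}{P}{Q},\\[.5ex]
A,B,C &::=& a \mid \bang{A} \mid A\loli B \mid A\otimes B.
\end{array}
\]
An \emph{atom} $a$ is a type constant such as $\bit$ or $\qbit$, a type
variable, or the unit type $\top$. Each constant $c$ has a type $A_c$.
The constants $0$ and $1$ have type $\bang{\bit}$, and
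\[
A_{*}=\bang{\top},\qquad A_{\new}=\bang{(\bit\loli\qbit)},\qquad
A_{\meas}=\bang{(\qbit\loli\bang{\bit})}.
\]
A gate $U$ of arity $r$ has $A_U=\bang{(\qbit^r\loli\qbit^r)}$, and it
counts as $r$ symbols in the size of a term. Longer tuples are nested
pairs. We assume that the bound variables of a term are distinct from
each other and from its free variables.

\subsection{Subtyping}

Every type is uniquely of the form $A=\nb{k}{A^\circ}$, where the
\emph{body} $A^\circ$ does not begin with ``$!$''. The \emph{flag} of
$A$ is $\flat(A)=\min(k,1)$, and $A$ is \emph{flagged} if $\flat(A)=1$.
The syntax-directed subtyping rules of \cite{SV04} say that
\[
A\sub B \quad\text{iff}\quad A\sqsubseteq B \text{ and }
\flat(A)\geq\flat(B),
\]
where $A\sqsubseteq B$ means that one of the following holds:
\begin{itemize}
\item $A^\circ$ and $B^\circ$ are the same atom;
\item $A^\circ=A_1\otimes A_2$ and $B^\circ=B_1\otimes B_2$, with
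  $A_1\sub B_1$ and $A_2\sub B_2$;
\item $A^\circ=A_1\loli A_2$ and $B^\circ=B_1\loli B_2$, with
  $B_1\sub A_1$ and $A_2\sub B_2$.
\end{itemize}
Both relations are preorders. We write $A\doteqdot B$ if $A\sub B\sub A$.

The \emph{skeleton} of a type is obtained by erasing every ``$!$''. We
regard it as a binary tree, whose nodes are addressed by
\emph{positions} $p\in\{1,2\}^*$. A position is \emph{negative} if the
path to it enters the left side of a $\loli$ an odd number of times, and
\emph{positive} otherwise. Let $\flat_p(A)$ be the flag of the
subexpression of $A$ at $p$. A type is \emph{reduced} if it does not
contain ``$!!$''.

\begin{lemma}\label{lem:lattice}
  The reduced bodies with a given skeleton form a finite lattice under
  $\sub$. At a non-root position, the flag of a join is the conjunction
  of the given flags if the position is positive, and their disjunction
  if it is negative.
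\end{lemma}

\begin{proof}
  By induction, $A\sub B$ holds iff the skeletons agree,
  $\flat_p(A)\geq\flat_p(B)$ for all positive $p$, and
  $\flat_p(A)\leq\flat_p(B)$ for all negative $p$. The order in question
  is therefore a product of two-element chains, one for each non-root
  position. \qed
\end{proof}

\subsection{Typing rules}

The rules are listed in Table~\ref{tab:rules}. Contexts separated by
commas have disjoint domains, $|\Delta|$ is the domain of $\Delta$, and
$\bang{\Delta}$ is a context in which every type is flagged. The rule of
\cite{SV04} for $*$ is the instance $c=*$ of the rule for constants.

\begin{table}[t]
\[
\begin{array}{c}
\infer[(\mathit{ax}_1)]{\Delta,x{:}A\ent x:B}{A\sub B}
\qquad
\infer[(\mathit{ax}_2)]{\Delta\ent c:B}{A_c\sub B}
\\[2ex]
\infer[(\mathit{if})]{\Gamma_1,\Gamma_2,\bang\Delta\ent\ite{P}{Q}{R}:A}
 {\Gamma_1,\bang\Delta\ent P:\bit & \Gamma_2,\bang\Delta\ent Q:A &
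  \Gamma_2,\bang\Delta\ent R:A}
\\[2ex]
\infer[(\mathit{app})]{\Gamma_1,\Gamma_2,\bang\Delta\ent PQ:B}
 {\Gamma_1,\bang\Delta\ent P:A\loli B & \Gamma_2,\bang\Delta\ent Q:A}
\qquad
\infer[(\lambda_1)]{\Delta\ent\lambda x.P:A\loli B}{\Delta,x{:}A\ent P:B}
\\[2ex]
\infer[(\lambda_2)]{\Gamma,\bang\Delta\ent\lambda x.P:\nb{k+1}{(A\loli B)}}
 {\Gamma,\bang\Delta,x{:}A\ent P:B & \FV(P)\cap|\Gamma|=\emptyset}
\\[2ex]
\infer[(\otimes.I)]
 {\Gamma_1,\Gamma_2,\bang\Delta\ent\pair{P_1,P_2}:\nb{k}{(A_1\otimes A_2)}}
 {\Gamma_1,\bang\Delta\ent P_1:\nb{k}{A_1} &
  \Gamma_2,\bang\Delta\ent P_2:\nb{k}{A_2}}
\\[2ex]
\infer[(\otimes.E)]{\Gamma_1,\Gamma_2,\bang\Delta\ent\lett{x_1,x_2}{P}{Q}:A}
 {\Gamma_1,\bang\Delta\ent P:\nb{k}{(A_1\otimes A_2)} &
  \Gamma_2,\bang\Delta,x_1{:}\nb{k}{A_1},x_2{:}\nb{k}{A_2}\ent Q:A}
\end{array}
\]
\caption{The typing rules of Selinger and Valiron ($k\geq0$)}
\label{tab:rules}
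\end{table}

\begin{lemma}[{\cite[Section 4.4]{SV04}}]\label{lem:struct}
  Suppose that $\Delta\ent M:A$.
  \begin{enumerate}
  \item (Weakening) $\Gamma,\Delta\ent M:A$.
  \item (Subsumption) If $|\Gamma|=|\Delta|$, $\Gamma(x)\sub\Delta(x)$
    for all $x$, and $A\sub B$, then $\Gamma\ent M:B$.
  \end{enumerate}
\end{lemma}

\subsection{Typing problems}

\begin{definition}\rm
  A \emph{typing problem} consists of a term $M$, prescribed types for
  some (possibly none) of its free variables, and optionally a
  prescribed type for $M$. Its \emph{size} is the total size of these
  data. An \emph{answer} is a valid judgment $\Delta\ent M:A$ with
  $|\Delta|=\FV(M)$ that agrees with the prescriptions.
\end{definition}

Prescribing nothing gives the problem of typability, and prescribing
everything gives type checking.

\begin{theorem}[Type Inference]\label{thm:main}
  For every $\varepsilon>0$, one can decide in time
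  $O(n^{\omega+\varepsilon})$ whether a typing problem of size $n$ has an
  answer. If it has, one can compute an answer in the same time, with
  its types represented by a directed acyclic graph with $O(n)$ nodes.
\end{theorem}

A program state of \cite{SV04} is well-typed when its term is typable
with all free variables of type $\qbit$. This is the hypothesis of the
subject reduction and progress theorems, and we obtain:

\begin{corollary}
  Whether a program state with a term of size $n$ is well-typed can be
  decided in time $O(n^{\omega+\varepsilon})$.
\end{corollary}

The proof of the theorem occupies the next two sections.

\section{Constraints}

\subsection{Constraint systems}

\begin{definition}\rm
  A \emph{constraint system} consists of a finite set of
  \emph{unknowns} and of
  \begin{itemize}
  \item \emph{definitions} $u:=a$, $u:=u_1\otimes u_2$ or
    $u:=u_1\loli u_2$, at most one for each $u$;
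  \item \emph{inequalities} $u\sqsubseteq w$;
  \item dual Horn \emph{clauses} over Boolean variables $[u]$, one
    variable for each unknown.
  \end{itemize}
  A \emph{solution} is a map $\theta$ from unknowns to types with the
  following properties. For each definition, $\theta(u)^\circ$ equals
  $a$, $\theta(u_1)\otimes\theta(u_2)$ or $\theta(u_1)\loli\theta(u_2)$,
  respectively. For each inequality, $\theta(u)\sqsubseteq\theta(w)$.
  The assignment $[u]\mapsto\flat(\theta(u))$ satisfies the clauses.
\end{definition}

We write $u\leq w$ for the inequality $u\sqsubseteq w$ together with the
clause $[w]\to[u]$. This expresses $\theta(u)\sub\theta(w)$. A fixed
type $A$ is described by taking a fresh unknown for each of its
positions, with the evident definition and with a unit clause fixing the
flag. We write $\code{A}$ for the unknown at the root. These constraints
force $\theta(\code A)\doteqdot A$, and they allow $\theta(\code A)=A$.

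\subsection{The constraints of a term}

A variable is \emph{shared} at an application, a pair or a $\mathit{let}$
if it is free in both immediate subterms. It is shared at
$\ite{P}{Q}{R}$ if it is free in $P$ and in at least one of $Q$ and $R$.

\begin{definition}\rm
  The system $\mathcal C(M)$ has an unknown $v_x$ for each free or bound
  variable $x$ of $M$, and an unknown $t_N$ for each occurrence $N$ of a
  subterm. For each $N$, it contains the constraints of
  Table~\ref{tab:constraints}, in which $d,e_1,e_2$ are fresh unknowns,
  and the unit clause $[v_y]$ for each variable $y$ shared at $N$.
\end{definition}

\begin{table}[t]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l@{\qquad}l}
N & \text{constraints } (i=1,2)\\\hline
x & v_x\leq t_N\\
c & \code{A_c}\leq t_N\\
PQ & d:=t_Q\loli t_N,\quad t_P\sqsubseteq d\\
\lambda x.P & t_N:=v_x\loli t_P,\quad [t_N]\to[v_y]\ \text{ for all }y\in\FV(N)\\
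\ite{P}{Q}{R} & d:=\bit,\quad t_P\sqsubseteq d,\quad t_Q\leq t_N,\quad t_R\leq t_N\\
\pair{P_1,P_2} & t_N:=e_1\otimes e_2,\quad t_{P_i}\leq e_i,\quad [t_N]\to[t_{P_i}]\\
\lett{x_1,x_2}{P}{Q} & d:=e_1\otimes e_2,\quad t_P\leq d,\quad t_Q\leq t_N,\\
 & e_i\sqsubseteq v_{x_i},\quad [v_{x_i}]\to[d]\vee[e_i]
\end{array}
\]
\caption{Constraint generation}
\label{tab:constraints}
\end{table}

If $M$ has size $n$, then $\mathcal C(M)$ has $O(n)$ unknowns,
definitions and inequalities, and $O(n^2)$ clauses of length at most
three. It can be built in time $O(n^2)$. Although the calculus has no
principal types, this one system describes all the types of $M$.

\begin{proposition}\label{prop:all}
  Let $|\Delta|=\FV(M)$. Then $\Delta\ent M:A$ is valid iff
  $\mathcal C(M)$ has a solution $\theta$ with $\theta(t_M)\doteqdot A$
  and $\theta(v_x)\doteqdot\Delta(x)$ for all $x\in\FV(M)$.
\end{proposition}

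\begin{proof}
  Take a derivation of $\Delta\ent M:A$. It gives one type to each
  variable and one to each subterm occurrence; let these be
  $\theta(v_x)$ and $\theta(t_N)$. Put $\theta(d)=\theta(t_P)$ wherever
  $d$ occurs. Put $\theta(e_i)=A_i$, with $A_i$ as in the corresponding
  instance of $(\otimes.I)$ or $(\otimes.E)$, and put
  $\theta(\code{A_c})=A_c$. All definitions and all constraints written
  with $\sqsubseteq$ or $\leq$ now hold by inspection of the rules,
  because $\nb{k}{A_i}\sub A_i$ and $A_i\sqsubseteq\nb{k}{A_i}$. The
  remaining clauses for pairs and $\mathit{let}$ hold because
  $\nb{k}{A_i}$ is flagged iff $k\geq1$ or $A_i$ is flagged.

  The context of a valid judgment contains the free variables of its
  term. Hence a shared variable belongs to the part $\bang\Delta$ of the
  rule concerned, and its type is flagged. Likewise, an abstraction with
  a flagged type is typed by $(\lambda_2)$, so its free variables belong
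  to $\bang\Delta$. Thus $\theta$ is a solution.

  Conversely, let $\theta$ be a solution, and let
  $\Delta_N=\{y{:}\theta(v_y)\mid y\in\FV(N)\}$. We show
  $\Delta_N\ent N:\theta(t_N)$ by induction on $N$; the proposition then
  follows by subsumption. When a rule splits the context, we take
  $\bang\Delta$ to consist of the variables shared at $N$, whose types
  are flagged by the unit clauses. We use weakening to add unused bound
  variables, and to give the branches of a conditional a common context.
  \begin{itemize}
  \item For variables and constants, the constraint gives the premise of
    the axiom.
  \item Let $N=PQ$. Then $\theta(t_P)\sub\theta(t_Q)\loli\theta(t_N)$,
    since the right side is not flagged. Use subsumption and
    $(\mathit{app})$.
  \item For a conditional, subsumption gives $P$ the type $\bit$ and
    gives both branches the type $\theta(t_N)$.
  \item Let $N=\lambda x.P$. If $\theta(t_N)$ is not flagged, use
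    $(\lambda_1)$. Otherwise all types in $\Delta_N$ are flagged, and
    $(\lambda_2)$ applies.
  \item Let $N=\pair{P_1,P_2}$ and
    $\theta(t_N)=\nb{k}{(A_1\otimes A_2)}$. We have
    $\theta(t_{P_i})\sub A_i$, and $\theta(t_{P_i})$ is flagged if
    $k\geq1$. So $\theta(t_{P_i})\sub\nb{k}{A_i}$. Use subsumption and
    $(\otimes.I)$.
  \item Let $N=\lett{x_1,x_2}{P}{Q}$ and
    $\theta(d)=\nb{k}{(A_1\otimes A_2)}$. By subsumption, $P$ has this
    type. The last line of Table~\ref{tab:constraints} says that
    $\nb{k}{A_i}\sub\theta(v_{x_i})$. By subsumption again, $Q$ has type
    $\theta(t_N)$ under the assumptions $x_i{:}\nb{k}{A_i}$. Use
    $(\otimes.E)$. \qed
  \end{itemize}
\end{proof}

\section{Type inference algorithm}

We now solve an arbitrary constraint system. A solution may have
exponentially many flags, but we will only need to search for one flag
per unknown.

\subsection{Skeletons and closure}

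Let $u$ and $w$ be defined unknowns. If $u:=u_1\otimes u_2$ and
$w:=w_1\otimes w_2$, we say that the pair $(u,w)$ \emph{induces} the
pairs $(u_1,w_1)$ and $(u_2,w_2)$. If $u:=u_1\loli u_2$ and
$w:=w_1\loli w_2$, it induces $(w_1,u_1)$ and $(u_2,w_2)$.

\begin{definition}\rm
  A relation on unknowns is \emph{closed} if it contains $(u,w)$ for
  each inequality $u\sqsubseteq w$, and contains all pairs induced by
  its members. Let $\sim$ be the least closed equivalence relation, and
  let $\preceq$ be the least closed preorder. The set $\mathcal H$
  consists of the clauses of the system, together with $[w]\to[u]$ for
  each pair $(u,w)$ that is induced by a member of $\preceq$.
\end{definition}

Note that $\preceq$ is contained in $\sim$. We draw an \emph{arc} from a
$\sim$-class $K$ to a class $K'$ if a member of $K'$ occurs on the right
side of the definition of a member of $K$. The system is
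\emph{well-shaped} if the graph of arcs is acyclic and, within each
class, all definitions have the same atom or the same connective.

In a well-shaped system, we assign a skeleton $\sigma_K$ to each class by
recursion along the arcs. If no member of $K$ is defined, $\sigma_K$ is a
fresh type variable. If a member is defined as an atom, $\sigma_K$ is
that atom. Otherwise, the definitions in $K$ have the form
$u:=u_1\bullet u_2$ for a single connective $\bullet$. The class $K_i$
of $u_i$ does not depend on $u$, because $\sim$ is closed, and we put
$\sigma_K=\sigma_{K_1}\bullet\sigma_{K_2}$.

\begin{lemma}\label{lem:key}
  A constraint system has a solution iff it is well-shaped and
  $\mathcal H$ is satisfiable. In this case, for each assignment $\beta$
  satisfying $\mathcal H$, there is a solution in which every $u\in K$
  has skeleton $\sigma_K$ and flag $\beta[u]$.
\end{lemma}

\begin{proof}
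  Let $\theta$ be a solution. Having the same skeleton under $\theta$ is
  a closed equivalence relation, so it contains $\sim$. Hence the
  definitions in a class agree in their atom or connective, and the size
  of the skeleton strictly decreases along arcs. So the system is
  well-shaped. Next, if $\theta(u)\sqsubseteq\theta(w)$ and $(u,w)$
  induces $(u',w')$, then $\theta(u')\sub\theta(w')$. It follows that
  $\{(u,w)\mid\theta(u)\sqsubseteq\theta(w)\}$ is a closed preorder, that
  it contains $\preceq$, and that the flags of $\theta$ satisfy
  $\mathcal H$.

  Conversely, suppose that the system is well-shaped and that $\beta$
  satisfies $\mathcal H$. We define $\theta$ one class at a time,
  treating $K$ after the targets of its arcs. We maintain that for
  $u,u'\in K$, the type $\theta(u)$ is reduced, has skeleton $\sigma_K$
  and flag $\beta[u]$, and
  \begin{equation}\label{eq:mono}
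    u\preceq u'\quad\text{implies}\quad\theta(u)\sqsubseteq\theta(u').
  \end{equation}
  For a defined $w\in K$, let $D_w$ be the right side of its definition
  with $\theta$ applied to the unknowns. This is a reduced body with
  skeleton $\sigma_K$. For every $u\in K$, put
  \begin{equation}\label{eq:join}
    \theta(u)=\nb{\beta[u]}{B_u},\qquad
    B_u=\bigsqcup\,\{D_w\mid w\text{ is defined and }w\preceq u\}.
  \end{equation}
  The join, which may be empty, is taken in the lattice of
  Lemma~\ref{lem:lattice}. Transitivity of $\preceq$ gives
  \eqref{eq:mono}.

  We claim that $B_u=D_u$ when $u$ is defined. Since $u\preceq u$, it is
  enough to show $D_w\sub D_u$ for each defined $w\preceq u$. For atoms
  this is clear. Otherwise, let $(z,z')$ be either of the pairs induced
  by $(w,u)$. Then $z\preceq z'$, and both lie in a class already
  treated, so $\theta(z)\sqsubseteq\theta(z')$. Also $\beta$ satisfies
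  $[z']\to[z]$. Hence $\theta(z)\sub\theta(z')$ for both pairs, which is
  to say $D_w\sub D_u$.

  By the claim, $\theta$ satisfies the definitions. It satisfies the
  inequalities by \eqref{eq:mono}, and the clauses by the choice of
  $\beta$. \qed
\end{proof}

\subsection{Computing the closure}

\begin{lemma}\label{lem:time}
  Given a constraint system with $m$ unknowns and total size $O(m^2)$,
  one can decide in time $O(m^\mu)$ whether it is well-shaped and, if it
  is, compute $\preceq$ and $\mathcal H$. The size of $\mathcal H$ is
  $O(m^2)$.
\end{lemma}

\begin{proof}
  We compute $\sim$ by ordinary unification. Start with singleton
  classes and a work list holding the inequalities. Each class remembers
  one of its definitions, if it has any. For each pair on the list whose
  members lie in different classes, merge the classes. If both remember
  a definition, then either these clash and we reject, or we add the
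  induced pairs to the list. There are fewer than $m$ merges, each taking
  time $O(m)$. Finally, sort the classes topologically, rejecting if
  there is a cycle. All this takes time $O(m^2)$.

  For each class $K$, let $E_K\subseteq K\times K$ initially hold the
  inequalities within $K$. Now visit the classes, treating each
  \emph{before} the targets of its arcs. At $K$, replace $E_K$ by its
  reflexive transitive closure. Then, for each pair $(u,w)$ induced by a
  member of $E_K$, add $(u,w)$ to $E_{K'}$, where $K'$ is the class of
  $u$ and $w$, and output the clause $[w]\to[u]$.

  There is an arc from $K$ to $K'$, so $K'$ is visited strictly later.
  Thus no $E_K$ changes after its visit. The union of the final
  relations $E_K$ is therefore a closed preorder. Every pair that was
  added belongs to $\preceq$, so this union equals $\preceq$, and the
  clauses output are those required for $\mathcal H$. The visit to $K$
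  takes time $O(|K|^\mu)$ and outputs at most $2|K|^2$ clauses. As the
  classes are disjoint, $\sum_K|K|^\mu\leq m^\mu$ and
  $\sum_K|K|^2\leq m^2$. \qed
\end{proof}

\subsection{Description of the algorithm}

Given a typing problem of size $n$, we proceed as follows.
\begin{enumerate}
\item Build $\mathcal C(M)$. For each prescribed type $A$, add
  $u\leq\code A$ and $\code A\leq u$, where $u$ is the unknown $v_x$ or
  $t_M$ concerned.
\item Reject if this system is not well-shaped. Otherwise compute
  $\preceq$ and $\mathcal H$.
\item Accept iff $\mathcal H$ is satisfiable.
\end{enumerate}

\begin{proofof}{the Type Inference Theorem}
  By Proposition~\ref{prop:all}, the problem has an answer iff the
  system of step 1 has a solution. By Lemma~\ref{lem:key}, this holds iff
  the algorithm accepts. Step 1 takes time $O(n^2)$. Step 2 takes time
  $O(n^\mu)$ by Lemma~\ref{lem:time}. Step 3 takes time $O(n^2)$, since
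  $\mathcal H$ consists of dual Horn clauses.

  It remains to produce an answer. Each skeleton $\sigma$ has a least
  type $\sigma^-$ and a greatest type $\sigma^+$ with respect to $\sub$,
  given by $a^-=\bang a$, $a^+=a$ and
  \[
  \begin{array}{r@{\;}l@{\qquad}r@{\;}l}
  (\sigma\otimes\tau)^-&=\bang{(\sigma^-\otimes\tau^-)},&
  (\sigma\otimes\tau)^+&=\sigma^+\otimes\tau^+,\\
  (\sigma\loli\tau)^-&=\bang{(\sigma^+\loli\tau^-)},&
  (\sigma\loli\tau)^+&=\sigma^-\loli\tau^+.
  \end{array}
  \]
  Keep the prescribed types. Give each other free variable $x$ the type
  $\sigma_K^-$, where $v_x\in K$. If no type is prescribed for $M$, give
  it the type $\sigma_K^+$, where $t_M\in K$. This judgment follows by
  subsumption from the one given by the solution of Lemma~\ref{lem:key}.
  The types $\sigma_K^\pm$ together need only a constant number of nodes
  per class. \qed
\end{proofof}

\begin{remark}\label{rem:query}
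  A compiler may also want the types of subterms. The classes, the
  relation $\preceq$ and the assignment $\beta$ take space $O(n^2)$, and
  any flag of the solution \eqref{eq:join} can be read from them in time
  $O(n^2)$. Indeed, by Lemma~\ref{lem:lattice}, $\flat_{ip}(\theta(u))$
  is the conjunction or the disjunction, according to the sign of $ip$,
  of the flags $\flat_p(\theta(w_i))$ for all $w\preceq u$ with
  $w:=w_1\bullet w_2$. A position determines a path of distinct classes.
  We evaluate the formula backwards along this path, for all members of
  each class $K$, at a cost of $O(|K|^2)$ per class.
\end{remark}

\subsection{Example: a closure holding a quantum bit}

Let $F=\lambda z.q$, let $Q=(\lambda q.F)(\new\,0)$, and consider the
simply typable term
\[
(\lambda f.\pair{f\,{*},f\,{*}})\,Q.
\]
Since $f$ is shared, $\mathcal H$ contains $[v_f]$. It also contains the
chain of implications
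\[
[v_f]\to[t_Q]\to[t_F]\to[v_q]\to[t_{\new\,0}]\to[r],
\]
where $r$ is the unknown for the result type in $\code{A_{\new}}$. The
third implication is the clause for the abstraction $F$, and the others
come from induced pairs. But $\mathcal H$ contains $\neg[r]$, so the term
is rejected.

\subsection{Sums and recursion}

Later versions of the calculus have sums and recursive functions
\cite{SV09}. Let $\oplus$ have the same subtyping rule as $\otimes$, and
add the rules
\[
\begin{array}{c}
\infer{\Delta\ent\mathit{inj}_i\,P:\nb{k}{(A_1\oplus A_2)}}
 {\Delta\ent P:\nb{k}{A_i}}
\\[2ex]
\infer{\Gamma_1,\Gamma_2,\bang\Delta\ent
  \mathit{match}\,P\,\mathit{with}\,(x_1\mapsto Q_1\mid x_2\mapsto Q_2):C}
 {\Gamma_1,\bang\Delta\ent P:\nb{k}{(A_1\oplus A_2)} &
  \Gamma_2,\bang\Delta,x_i{:}\nb{k}{A_i}\ent Q_i:C\quad(i=1,2)}
\\[2ex]
\infer{\Gamma,\bang\Delta\ent\mathit{let\ rec}\,f\,x=P\,\mathit{in}\,Q:C}
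 {\bang\Delta,f{:}\bang{(A\loli B)},x{:}A\ent P:B &
  \Gamma,\bang\Delta,f{:}\bang{(A\loli B)}\ent Q:C}
\end{array}
\]

\begin{corollary}
  Theorem~\ref{thm:main} holds for the extended calculus.
\end{corollary}

\begin{proof}
  Lemma~\ref{lem:struct} extends by induction on derivations. The new
  cases use that a subtype of a flagged type is flagged, and that
  $\nb{k}{(A_1\oplus A_2)}\sub\nb{j}{(B_1\oplus B_2)}$ implies
  $\nb{k}{A_i}\sub\nb{j}{B_i}$.

  For $N=\mathit{inj}_i\,P$, generate $t_N:=e_1\oplus e_2$,
  $t_P\leq e_i$ and $[t_N]\to[t_P]$. For $\mathit{match}$, generate the
  constraints of $\mathit{let}$, with $\oplus$ for $\otimes$ and with
  $t_{Q_i}\leq t_N$ for both branches, and define sharing as for
  conditionals. These cases of Proposition~\ref{prop:all} are proved as
  for pairs and $\mathit{let}$. For $\mathit{let\ rec}$, generate
  $v_f:=v_x\loli t_P$, $t_Q\leq t_N$, $[v_f]$, and $[v_y]$ for all
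  $y\in\FV(P)\setminus\{f,x\}$. Every instance of the rule satisfies
  these constraints. Conversely, they allow the rule to be applied, after
  weakening and subsumption, with these variables $y$ as $\bang\Delta$.
  The solver treats $\oplus$ exactly as it treats $\otimes$. \qed
\end{proof}

\section{Lower bounds}

We now show that placing the exponentials is hard even when simple types
are known to exist. Call a term \emph{plain} if it is closed and typable
in the simply-typed lambda calculus. Sums and recursion are not used in
this section.

\begin{theorem}[Hardness]\label{thm:hard}
  Typability of plain terms is P-complete under logarithmic space
  reductions. Moreover, if it is decidable in time $O(n^\gamma)$, where
  $\gamma\geq1$, then:
  \begin{enumerate}
  \item the truth of a fully quantified Boolean circuit in prenex form,
    with $v$ variables and $g$ gates, is decidable in time
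    $2^{\gamma v/2+o(v)}g^{O(1)}$;
  \item given a circuit with $g$ gates that computes the adjacency
    relation of a simple graph on $N=2^k$ vertices, one can decide in
    time $N^{\gamma+o(1)}g^{O(1)}$ whether the graph has a triangle.
  \end{enumerate}
\end{theorem}

Circuits have fan-in two and unrestricted depth. For comparison,
exhaustive search solves the first problem, which includes circuit
satisfiability, in time $2^v(v+g)^{O(1)}$. Matrix multiplication solves
the second in time $N^{\omega+o(1)}g^{O(1)}$. The proof passes from
circuits to programs on relations, then to pushdown graphs, and then to
terms. We begin with the last step.

\subsection{Graded pushdown graphs}

\begin{definition}\rm
  A \emph{graded pushdown graph} $G$ has finitely many states $q$, each
  with a height $h(q)\in\mathbb N$, two distinguished states $\st,\fin$
  of height $0$, and edges labeled $\mathit{skip}$, $\mathit{push}_i$ or
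  $\mathit{pop}_i$, where $i\in\{1,2\}$. Along such edges the height
  changes by $0$, $+1$ and $-1$, respectively. A \emph{configuration} is
  a pair $(q,w)$ with $w\in\{1,2\}^{h(q)}$. According to its label, an
  edge from $q$ to $q'$ permits the steps
  \[
  (q,w)\to(q',w),\qquad (q,w)\to(q',iw),\qquad (q,iw)\to(q',w).
  \]
  The graph \emph{accepts} if $(\fin,\epsilon)$ is reachable from
  $(\st,\epsilon)$, where $\epsilon$ is the empty word. Its \emph{size}
  is the number of its states and edges.
\end{definition}

Take a variable $f_q$ for each state. To an edge from $q$ to $q'$ we
associate a term, according to its label:
\[
\begin{array}{l@{\quad}l@{\qquad}l@{\quad}l}
\mathit{push}_1: & \lambda z.\lambda y.f_{q'}\pair{f_q\,z,y}, &
\mathit{skip}: & \lambda z.f_{q'}(f_q\,z),\\
\mathit{push}_2: & \lambda z.\lambda y.f_{q'}\pair{y,f_q\,z}, &
\mathit{pop}_i: & \lambda z.\lett{y_1,y_2}{f_q\,z}{f_{q'}\,y_i}.
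\end{array}
\]
Form the tuple of all these terms and of the two terms
\[
f_{\st}(\new\,0),\qquad \lambda z.(\lambda y.\pair{y,y})(f_{\fin}\,z).
\]
Then, for each state $q$ in turn, replace the term $P$ built so far by
$(\lambda f_q.P)(\lambda x.x)$. Call the result $M_G$. Its size is linear
in that of $G$. It is plain: put $\sigma_0=\qbit$ and
$\sigma_{h+1}=\sigma_h\times\sigma_h$, and give $f_q$ the simple type
$\sigma_{h(q)}\Rightarrow\sigma_{h(q)}$.

A stack will be the position of a quantum bit that lies under no
exponential. Define a set of words $L(A)$ by
\[
L(\qbit)=\{\epsilon\},\qquad L(A_1\otimes A_2)=1L(A_1)\cup 2L(A_2),
\]
and $L(A)=\emptyset$ for all other types, including all flagged ones. By
induction on $A$, if $A\sub B$ then $L(A)\subseteq L(B)$.

\begin{lemma}\label{lem:flow}
  In any derivation for $M_G$, the type of $f_q$ has the form
  $\nb{k}{(S_q\loli T_q)}$. The set of configurations $(q,w)$ with
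  $w\in L(S_q)$ contains $(\st,\epsilon)$, is closed under steps, and does
  not contain $(\fin,\epsilon)$.
\end{lemma}

\begin{proof}
  The type of $f_q$ is also the type of the argument $\lambda x.x$. So it
  has the stated form, with $S_q\sub T_q$. If a subterm $f_q\,P$ has type
  $C$ and its argument $P$ has type $B$, then $B\sub S_q\sub T_q\sub C$,
  and hence
  \begin{equation}\label{eq:flow}
    L(B)\subseteq L(S_q)\subseteq L(C).
  \end{equation}
  The only type of $\new\,0$ is $\qbit$, so $\epsilon\in L(S_{\st})$. The
  type of $f_{\fin}\,z$ in the term containing $\pair{y,y}$ is that of
  the shared variable $y$. It is therefore flagged, and
  $L(S_{\fin})=\emptyset$.

  Closure under $\mathit{skip}$ steps is immediate from \eqref{eq:flow}.
  For $\mathit{push}_i$, let the pair have type
  $\nb{j}{(C_1\otimes C_2)}$, so that $f_q\,z$ has type $\nb{j}{C_i}$. If
  $w\in L(S_q)$, then $w\in L(\nb{j}{C_i})$. Thus $j=0$ and
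  $iw\in L(C_1\otimes C_2)\subseteq L(S_{q'})$. For $\mathit{pop}_i$, let
  $f_q\,z$ have type $\nb{j}{(C_1\otimes C_2)}$. If $iw\in L(S_q)$, then
  $j=0$ and $w\in L(C_i)$. Now $y_i$ has type $C_i$, and its occurrence
  has a supertype of $C_i$. So $w\in L(S_{q'})$. \qed
\end{proof}

\begin{lemma}\label{lem:graph}
  $M_G$ is typable iff $G$ does not accept.
\end{lemma}

\begin{proof}
  If $M_G$ is typable, then $G$ does not accept, by
  Lemma~\ref{lem:flow}. Conversely, suppose that $G$ does not accept. For
  $W\subseteq\{1,2\}^h$, let $\Theta_h(W)$ be the complete binary
  $\otimes$-tree of depth $h$, with no flags at inner nodes, whose leaf
  at $w$ is $\qbit$ if $w\in W$ and $\bang\qbit$ otherwise. If
  $W\subseteq W'$, then $\Theta_h(W)\sub\Theta_h(W')$.

  Let $W_q$ be the set of $w$ such that $(q,w)$ is reachable from
  $(\st,\epsilon)$. Put $S_q=\Theta_{h(q)}(W_q)$, and give $f_q$ the type
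  $\bang{(S_q\loli S_q)}$. This is a type of $\lambda x.x$, and it allows
  $f_q$ to be shared. In the term for an edge from $q$ to $q'$, give $z$
  the type $S_q$, and give $y$ the type $\Theta_{h(q)}(\emptyset)$. The
  argument of $f_{q'}$ then has type $\Theta_{h(q')}(W)$, where $W$ is
  $W_q$, $iW_q$ or $\{w\mid iw\in W_q\}$, according to the label. In each
  case $W\subseteq W_{q'}$, so the term is typable. The two remaining
  components are typable because $S_{\st}=\qbit$ and
  $S_{\fin}=\bang\qbit$. \qed
\end{proof}

A \emph{path pushing} a word $u$ is a chain of edges, with fresh inner
states, that turns a stack $w$ into $uw$. A \emph{path popping} $u$ does
the reverse.

As a first application, we show that no algorithm that writes out a
derivation can run in polynomial time, even if it shares equal
subexpressions. This is why Remark~\ref{rem:query} uses an implicit
representation. Tiuryn \cite{Tiu97} observed the corresponding fact for
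subtype inequalities.

\begin{proposition}\label{prop:dag}
  For each $k=2^\ell\geq2$, there is a typable closed term of size
  $O(k^2)$ such that every derivation for it contains a type with at
  least $2^k-1$ distinct subexpressions.
\end{proposition}

\begin{proof}
  Enumerate $\{1,2\}^\ell$ as $c_1,\ldots,c_k$, and take a state $q$ of
  height $k+\ell$. For each $j$, add a chain from $\st$ to $q$ that
  pushes $c_j$ and then an arbitrary $u\in\{1,2\}^k$ with $u_j=1$, using
  two parallel edges for each free letter. Similarly, add a chain from
  $q$ to $\fin$ that pops an arbitrary $u$ with $u_j=2$ and then pops
  $c_j$. This graph has size $O(k^2)$ and does not accept, so its term
  is typable.

  By Lemma~\ref{lem:flow}, in every derivation we have $uc_j\in L(S_q)$
  iff $u_j=1$. So for $u\neq 2\cdots2$, the type $S_q$ has a
  subexpression $B_u$ at position $u$, with no flag above it, and
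  $c_j\in L(B_u)$ iff $u_j=1$. These subexpressions are pairwise
  distinct. \qed
\end{proof}

\subsection{Programs on relations}

We write $\rho\comp\rho'$ for the composition of relations in
diagrammatic order.

\begin{definition}\rm
  A \emph{relational program} of length $r$ over a finite set $X$ is a
  list of instructions defining relations
  $\rho_1,\ldots,\rho_r\subseteq X\times X$. Each $\rho_i$ is either
  given \emph{explicitly}, by a list of at most $|X|$ pairs, or is
  defined as $\rho_{j_1}\cup\rho_{j_2}$ or $\rho_{j_1}\comp\rho_{j_2}$
  with $j_1,j_2<i$.
\end{definition}

The next lemma is the usual implementation of procedure calls by return
addresses.

\begin{lemma}\label{lem:prog}
  From a relational program of length $r$ over $X$, one can construct, in
  time $|X|\,r^{O(1)}$, a graded pushdown graph that accepts iff
  $\rho_r\neq\emptyset$.
\end{lemma}

\begin{proof}
  Let $\ell=\lceil\log_2 2r\rceil$, and choose distinct words
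  $c_{i,k}\in\{1,2\}^\ell$ for $1\leq i\leq r$ and $k=1,2$. For
  $0\leq e<r$, $1\leq i\leq r-e$ and $x\in X$, create states
  $\mathit{in}(i,e,x)$, $\mathit{mid}(i,e,x)$ and $\mathit{out}(i,e,x)$
  of height $e\ell$.

  If $\rho_i$ is explicit, add a $\mathit{skip}$ edge from
  $\mathit{in}(i,e,x)$ to $\mathit{out}(i,e,y)$ for each
  $(x,y)\in\rho_i$. Otherwise, let its operands be $\rho_{j_1}$ and
  $\rho_{j_2}$. For $\phi,\psi\in\{\mathit{in},\mathit{mid},
  \mathit{out}\}$, \emph{call $k$ from $\phi$ to $\psi$} consists of two
  paths for each $x\in X$:
  \[
  \begin{array}{l}
  \text{from }\phi(i,e,x)\text{ to }\mathit{in}(j_k,e+1,x),
    \text{ pushing }c_{i,k};\\
  \text{from }\mathit{out}(j_k,e+1,x)\text{ to }\psi(i,e,x),
    \text{ popping }c_{i,k}.
  \end{array}
  \]
  For a union, add calls 1 and 2 from $\mathit{in}$ to $\mathit{out}$.
  For a composition, add call 1 from $\mathit{in}$ to $\mathit{mid}$ and
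  call 2 from $\mathit{mid}$ to $\mathit{out}$. Finally, add
  $\mathit{skip}$ edges from $\st$ to each $\mathit{in}(r,0,x)$, and from
  each $\mathit{out}(r,0,x)$ to $\fin$. The size is $O(|X|r^2\ell)$.

  We claim that a run from $(\mathit{in}(i,e,x),w)$ that never goes below
  height $e\ell$ can reach $\mathit{out}(i',e,y)$ iff $i'=i$ and
  $(x,y)\in\rho_i$. The stack is then necessarily $w$. We use induction
  on $i$, the explicit case being clear. A run that begins call $k$ at
  $\phi(i,e,x')$ arrives at $(\mathit{in}(j_k,e+1,x'),c_{i,k}w)$. It can
  first go below height $(e+1)\ell$ only from a state
  $\mathit{out}(j,e+1,y')$. By the induction hypothesis, the possible
  such states are those with $j=j_k$ and $(x',y')\in\rho_{j_k}$. The only
  popping path that can then be completed is the one for $c_{i,k}$, which
  ends at $\psi(i,e,y')$. So each call realizes its operand, and the
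  claim follows. The case $i=r$, $e=0$ gives the lemma. \qed
\end{proof}

\subsection{Intersection from composition}

A relation on $X$ can hold a truth table with $|X|^2$ entries, whereas
Lemma~\ref{lem:prog} charges only for $|X|$. To evaluate circuits on such
tables we need intersections. We obtain them from the construction of
Ruzsa and Szemer\'edi \cite{RS78} of dense graphs in which every edge
lies in exactly one triangle. It relies on Behrend's theorem
\cite{Beh46}: there is a set $B\subseteq\{1,\ldots,m\}$, computable in
time $m^{O(1)}$, with $|B|\geq m\,2^{-O(\sqrt{\log m})}$, in which
$\beta+\beta'=2\beta''$ implies $\beta=\beta'=\beta''$.

\begin{lemma}\label{lem:cap}
  Let $\ell\geq1$ and $\Sigma=\{0,1\}^\ell$. There is a set
  $D\supseteq\Sigma$ of size $2^{\ell+O(\sqrt\ell)}$ with the following
  property. In a relational program over $X=D^\ell$, the intersection of
  two relations $\rho,\rho'\subseteq\Sigma^\ell\times\Sigma^\ell$ can be
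  computed from them by $2^{O(\ell)}$ further instructions. These can be
  written down in time $|X|\,2^{O(\ell)}$.
\end{lemma}

\begin{proof}
  Choose $m=2^{\ell+O(\sqrt\ell)}$ such that Behrend's set satisfies
  $m|B|\geq4^\ell$. Let $D=\{1,\ldots,3m\}$. Since $m\geq2^\ell$, we may
  identify $\Sigma$ with a subset of $D$. Assign distinct pairs
  $(z,\beta)\in\{1,\ldots,m\}\times B$ to the elements $\xi\in\Sigma^2$,
  and put $a(\xi)=z$, $b(\xi)=z+\beta$ and $c(\xi)=z+2\beta$. Then
  \begin{equation}\label{eq:rs}
    a(\xi)=a(\xi''),\ \ b(\xi)=b(\xi'),\ \ c(\xi')=c(\xi'')
    \quad\text{iff}\quad\xi=\xi'=\xi''.
  \end{equation}
  Indeed, the three equations give $\beta+\beta'=2\beta''$. So the three
  values of $\beta$ agree, and then so do those of $z$.

  For $1\leq j\leq\ell$ and $p,p'\in D$, let $Z_j(p,p')$ relate each word
  of $X$ whose $j$th letter is $p$ to the word obtained by changing that
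  letter to $p'$. It has at most $|X|$ pairs, so it can be given
  explicitly. For $\tau\subseteq D^4$ and $\pi\subseteq X\times X$, put
  \[
  \tau_j(\pi)=\bigcup_{(p,q,p',q')\in\tau}
     Z_j(p',p)\comp\pi\comp Z_j(q,q'),
  \qquad
  \tau(\pi)=\tau_\ell(\cdots\tau_1(\pi)\cdots).
  \]
  Thus $(x',y')\in\tau(\pi)$ iff there is $(x,y)\in\pi$ with
  $(x_j,y_j,x'_j,y'_j)\in\tau$ for all $j$. Computing $\tau(\pi)$ from
  $\pi$ takes $O(\ell|\tau|)$ instructions. With $\xi=(p,q)$ ranging over
  $\Sigma^2$, define three sets of size $4^\ell$:
  \[
  \begin{array}{c}
  \tau^1=\{(p,q,a(\xi),b(\xi))\},\qquad
  \tau^2=\{(p,q,b(\xi),c(\xi))\},\\[.5ex]
  \tau^3=\{(a(\xi),c(\xi),p,q)\}.
  \end{array}
  \]
  Regard a pair of words over $\Sigma$ as a word over $\Sigma^2$. Such a
  word $\xi''$ belongs to $\tau^3(\tau^1(\rho)\comp\tau^2(\rho'))$ iff
  there are $\xi\in\rho$ and $\xi'\in\rho'$ for which the left side of
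  \eqref{eq:rs} holds at every letter. This relation is therefore
  $\rho\cap\rho'$. \qed
\end{proof}

\begin{proofof}{the Hardness Theorem}
  Membership in P follows from Theorem~\ref{thm:main}. Over a one-element
  set, union and composition are disjunction and conjunction, so a
  relational program is a monotone circuit with constant inputs.
  Evaluating such circuits is P-complete \cite{Gol77}. In this case the
  constructions of Lemmas~\ref{lem:prog} and~\ref{lem:graph} need only a
  fixed number of counters, so they run in logarithmic space. As P is
  closed under complement, typability of plain terms is P-hard.

  Now consider a circuit $C(x,y)$ with $g$ gates and inputs
  $x,y\in\{0,1\}^k$. Let $\ell=\lceil\sqrt k\rceil$, and pad $x$ and $y$
  with ignored bits, so that they range over $\Sigma^\ell$. The set $X$
  of Lemma~\ref{lem:cap} has size
  $2^{\ell^2+O(\ell^{3/2})}=2^{k+o(k)}$. Move all negations to the
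  inputs, at the cost of a constant factor in size. For each gate we
  compute the relation consisting of the pairs $(x,y)$ that make it true.
  For a literal or a constant, this is a rectangle $Y\times Y'$. It is
  the composition of the explicit relations $Y\times\{x_0\}$ and
  $\{x_0\}\times Y'$, for any $x_0\in X$. For the other gates we use
  unions and Lemma~\ref{lem:cap}. Let $\rho_C$ be the relation of the
  output gate.

  For (2), the graph has a triangle iff
  $(\rho_C\comp\rho_C)\cap\rho_C\neq\emptyset$. Padding only replaces
  each vertex by an independent set of copies, and so does not affect
  this.

  For (1), take $k=\lceil v/2\rceil$ and divide the variables between $x$
  and $y$. Starting from $\rho=\rho_C$, eliminate the quantifiers from
  the inside out. Let $F$ be the explicit relation on $\Sigma^\ell$ that
  flips the quantified bit. Let $\rho'$ be $F\comp\rho$ or $\rho\comp F$,
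  according as the bit lies in $x$ or in $y$. Replace $\rho$ by
  $\rho\cup\rho'$ for an existential quantifier, and by $\rho\cap\rho'$
  for a universal one. The final relation is non-empty iff the quantified
  circuit is true.

  In both cases the program has length $(g+k)\,2^{O(\ell)}$. By
  Lemmas~\ref{lem:prog} and~\ref{lem:graph}, we obtain in time
  $2^{k+o(k)}g^{O(1)}$ a plain term that is typable iff the final
  relation is empty. Running the assumed algorithm on this term gives
  the stated bounds. \qed
\end{proofof}

\section{Conclusion and further work}

We have strengthened the decidability theorem of Selinger and Valiron to
a bound of $O(n^{\omega+\varepsilon})$ in the size of the untyped term.
The bound covers type checking, partial type information, sums and
recursion. For their calculus the typing relation is unchanged, so their
safety theorems apply to every program that the algorithm accepts. No
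method that writes out a decorated derivation can achieve a polynomial
bound, with or without sharing.

Several questions remain. Our results on the exponent are reductions, and
we have not proved an unconditional superlinear bound for the decision
problem. If quantified circuits admit no exponential improvement over
exhaustive search, the optimal exponent lies between $2$ and $\omega$. It
equals $\omega$ if matrix multiplication is optimal for triangles in
succinct graphs, and it would be good to know whether a weaker assumption
suffices. Another question concerns recursive types. They would put
cycles into the graph of classes, so that Lemma~\ref{lem:time} no longer
applies. Finally, one may ask for the cost of inference when definitions
can be polymorphic in their exponentials.

\end{document}
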